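# A short proof of the lower boundedness theorem for elliptic operators on exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed realizations $\widetilde A$ of a positive symmetric elliptic operator of order $2m$ are parametrized by operators $T$ between spaces of null solutions. Grubb proved, using parameter-dependent pseudodifferential boundary operators, that lower boundedness passes from $T$ to $\widetilde A$ on exterior domains. We derive this from one cutoff identity and Rellich's theorem.

The same identity shows that the underlying lower bound grows exactly like $|\mu|^{1/2m}$, as Grubb conjectured. For bounded domains we also obtain her eigenvalue asymptotics for Krein-like extensions, by counting dimensions.

## 1. Introduction

The extensions of a positive symmetric operator were described by Krein [K47], Vishik [V52] and Birman [B56] in terms of the nullspace $Z$ of its adjoint. In the form given to the theory by Grubb [G68], each closed operator $\widetilde A$ between the minimal and the maximal operator corresponds to an operator $T\colon V\to W$, where $V,W\subset Z$. For elliptic operators, $T$ can be transferred to an operator $L\colon X\to Y^*$ over the boundary, which expresses the boundary condition of $\widetilde A$.

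*Lower boundedness.* If $\widetilde A$ is lower bounded, then $V\subset W$ and $T$ is lower bounded [B56], [G70]. When the Friedrichs extension has a compact inverse, the converse is due to Grubb [G74]; see also Gorbachuk and Mikhailets [GM76]. In general the converse depends on whether the lower bound of a certain family of operators $G^\mu$ in $Z$ satisfies
$$m(G^\mu)\to\infty\quad\text{for }\mu\to-\infty.\tag{1.1}$$
Derkach and Malamud [DM91] treat this criterion in terms of Weyl functions, and Malamud [M23] has taken the abstract theory further. For second-order Robin problems, Behrndt, Langer, Lotoreichik and Rohleder [BLLR17] obtain lower bounds from the decay of the Neumann-to-Dirichlet operator.

The main theorem of [G12] (Theorem 4.5 there) establishes (1.1), and hence the converse, for exterior domains. Its proof applies the theorem of [G74] on a truncated domain. It then compares the Dirichlet-to-Neumann operators of the two domains by a parameter-dependent symbol calculus.

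The proof given here needs neither step. It rests on the observation that a fixed fraction of the $L_2$-norm of every $z\in Z$ lies in one ball. If (1.1) failed, Rellich's theorem would give unit vectors in $Z$ tending to zero in that ball. Apart from Rellich's theorem, we use only the standard description of the minimal and Dirichlet realizations.

Sections 2 and 3 give the setting and prove the known reductions to (1.1). Lemma 4.1 and Theorem 4.2 complete the proof. The remainder of Section 4 is a supplement, showing that
$$c|\mu|^{1/2m}\le m(G^\mu)\le C|\mu|^{1/2m}\quad\text{for large }-\mu,\tag{1.2}$$
on both bounded and exterior domains. This order of growth was conjectured for bounded domains in [G74]; see [G12], Remark 4.7.

*Krein-like extensions.* The choice $T=aI$ on $Z$, with $a\in\mathbb R$, gives a selfadjoint realization $A_a$. For bounded domains, the second result of [G12] is a Weyl formula for its large eigenvalues, with remainder $O(t^{(n-1+\varepsilon)/2m})$. It is proved there through spectral estimates for singular Green operators. Earlier results for $a=0$ are in Grubb [G83] and Mikhailets [M94]. In Section 5, which is independent of Section 4, we obtain the formula for all $a$ at once by comparison with the Dirichlet problem.

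No result of [G12] is used in our proofs.

## 2. The Hilbert space setting

For an operator $S$ in a complex Hilbert space $H$, write
$$m(S)=\inf\{\operatorname{Re}(Su,u)\mid u\in D(S),\ \|u\|=1\}.$$
We call $S$ lower bounded when $m(S)>-\infty$. The orthogonal projection onto a closed subspace $W$ is denoted $\operatorname{pr}_W$.

Let $A_{\min}$ be closed, densely defined and symmetric, with $m(A_{\min})>0$. Put $A_{\max}=A_{\min}^*$ and
$$Z=\ker A_{\max}=(\operatorname{ran}A_{\min})^\perp.$$
We write $Au$ for $A_{\max}u$. Let $q$ be the closure of the form $(A_{\min}v,h)$, with domain $\mathcal Q\subset H$, and put $q(v)=q(v,v)$. Thus $\mathcal Q$ is a Hilbert space with norm $q(v)^{1/2}$, in which $D(A_{\min})$ is dense.

The Friedrichs extension $A_\gamma$ is the restriction of $A_{\max}$ to $D(A_{\max})\cap\mathcal Q$. It is selfadjoint and invertible, and
$$(Av,h)=q(v,h),\qquad q(h)\ge m(A_\gamma)\|h\|^2,\qquad v\in D(A_\gamma),\ h\in\mathcal Q.$$
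The invertibility gives
$$Z\cap\mathcal Q=\{0\},\qquad D(A_{\max})=D(A_\gamma)\dotplus Z.\tag{2.1}$$

We recall the parametrization of [G68] (also in [G09], Chapter 13). The closed operators $\widetilde A$ with $A_{\min}\subset\widetilde A\subset A_{\max}$ correspond bijectively to the closed, densely defined operators $T\colon V\to W$ between closed subspaces of $Z$, through
$$D(\widetilde A)=\{v+z\mid v\in D(A_\gamma),\ z\in D(T),\ \operatorname{pr}_WAv=Tz\}.\tag{2.2}$$
Here $\widetilde A$ is selfadjoint exactly when $V=W$ and $T=T^*$.

For $\mu<m(A_\gamma)$, define as in [G74]
$$E^\mu=I+\mu(A_\gamma-\mu)^{-1},\qquad G^\mu=-\mu\operatorname{pr}_ZE^\mu|_Z.$$
The operator $G^\mu$ is bounded and selfadjoint in $Z$. It can be expressed through the form $v+z\mapsto q(v)$ on $\mathcal Q\dotplus Z$, which goes back to Krein [K47].

**Lemma 2.1.** *For $\mu<m(A_\gamma)$ and $z\in Z$,*
$$(G^\mu z,z)=\min_{v\in\mathcal Q}\big\{q(v)-\mu\|v+z\|^2\big\}.\tag{2.3}$$

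*Proof.* Put $v_0=\mu(A_\gamma-\mu)^{-1}z$ and $u_0=v_0+z=E^\mu z$. Then $Av_0=\mu u_0$, so $q(v_0,h)=\mu(u_0,h)$ for all $h\in\mathcal Q$. At $v=v_0$ the expression in braces is therefore
$$\mu(u_0,v_0)-\mu(u_0,u_0)=-\mu(u_0,z)=(G^\mu z,z).$$
At $v=v_0+h$ the cross terms cancel, and the expression is larger by $q(h)-\mu\|h\|^2\ge0$. ∎

The following reduction is known from [G70] and [G74]. We include a proof.

**Proposition 2.2.** *Let $\widetilde A$ correspond to $T\colon V\to W$.*

1° *If $\widetilde A$ is lower bounded, then $V\subset W$ and $m(T)\ge m(\widetilde A)$.*

2° *If $V\subset W$ and $m(T)+m(G^\mu)\ge0$ for some $\mu<m(A_\gamma)$, then $m(\widetilde A)\ge\mu$.*

*Proof.* 1°. Let $z\in D(T)$ and $f\perp W$, and put $v=A_\gamma^{-1}(Tz+f)$. For $h\in D(A_{\min})$ we have $Ah\perp Z$. Hence $u=v-h+z$ lies in $D(\widetilde A)$, and
$$(Au,u)=q(v-h)+(Tz+f,z).$$
Letting $h\to v$ in $\mathcal Q$, we get $\operatorname{Re}(Tz+f,z)\ge m(\widetilde A)\|z\|^2$. Since $f$ ranges over the linear space $W^\perp$, this forces $z\in W$. Thus $V\subset W$, and the choice $f=0$ gives the bound on $m(T)$.

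2°. Let $u=v+z$ be as in (2.2). Since $z\in W$, we have $(Av,z)=(Tz,z)$. By (2.3),
$$\operatorname{Re}(Au,u)-\mu\|u\|^2=q(v)-\mu\|v+z\|^2+\operatorname{Re}(Tz,z)\ge(G^\mu z,z)+\operatorname{Re}(Tz,z)\ge0.\qquad∎$$

## 3. Realizations on exterior domains

Let $\Omega\subset\mathbb R^n$ be a smooth open set with nonempty compact boundary $\Sigma$. Our main interest is in exterior domains, but bounded domains are allowed. We take $H=L_2(\Omega)$ and denote the norm of $H^k(\Omega)$ by $\|\cdot\|_k$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

As in [G12], let
$$A=\sum_{|\alpha|,|\beta|\le m}D^\alpha a_{\alpha\beta}(x)D^\beta,\qquad a_{\alpha\beta}=\overline{a_{\beta\alpha}},\qquad D=-i\partial,$$
where $m\ge1$ and the coefficients are smooth on $\overline\Omega$ and bounded together with all their derivatives. We assume that the principal symbol satisfies $a^0(x,\xi)\ge c|\xi|^{2m}$, and that $(Av,v)\ge c\|v\|^2$ on $C_0^\infty(\Omega)$.

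Let $A_{\min}$ be the closure of $A|_{C_0^\infty(\Omega)}$. Then $A_\gamma$ is the Dirichlet realization. Gårding's inequality and the regularity theorem for the Dirichlet problem give the following standard facts (see [LM68], and [G11] for exterior domains):
$$\begin{gathered}
D(A_{\min})=H_0^{2m}(\Omega),\qquad \mathcal Q=H_0^m(\Omega)\ \text{ with equivalent norms},\\
D(A_\gamma)=H^{2m}(\Omega)\cap H_0^m(\Omega),\qquad\|A_\gamma^{-1}f\|_{2m}\le C\|f\|.
\end{gathered}\tag{3.1}$$

The rest of this section serves only to express the theorem in terms of boundary data. The facts recalled are from [LM68] and [G68], with [G11] for exterior domains.

Let $\gamma_ju$ be the $j$-th normal derivative on $\Sigma$, and let $\gamma=(\gamma_0,\dots,\gamma_{m-1})$. Let $\chi,\chi'$ be the Neumann-type trace operators in a Green's formula
$$(Au,w)-(u,Aw)=\langle\chi u,\gamma w\rangle-\langle\gamma u,\chi'w\rangle,$$
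where the brackets denote dualities extending the $L_2$ scalar product over $\Sigma$. The trace operators extend to $D(A_{\max})$, and the formula holds for $u\in H^{2m}(\Omega)$ and $w\in D(A_{\max})$. In particular,
$$(Av,z)=\langle\chi v,\gamma z\rangle,\qquad v\in D(A_\gamma),\ z\in Z.\tag{3.2}$$

For $\mu<m(A_\gamma)$, the map $\gamma$ is a homeomorphism of $Z_\mu=\ker(A_{\max}-\mu)$ onto
$$\mathcal H=\prod_{0\le j<m}H^{-j-1/2}(\Sigma).$$
We give $\mathcal H$ the equivalent norm $\|\gamma z\|_{\mathcal H}=\|z\|$, $z\in Z$. Another choice would change the bounds below only by constant factors. The Dirichlet-to-Neumann operator $P^\mu_{\gamma,\chi}$ is defined by $P^\mu_{\gamma,\chi}\gamma u=\chi u$ for $u\in Z_\mu$.

Given $T\colon V\to W$, put $X=\gamma V$ and $Y=\gamma W$. Define $L$ from $X$ to the antidual $Y^*$ by
$$D(L)=\gamma D(T),\qquad\langle L\gamma z,\gamma w\rangle=(Tz,w),\quad z\in D(T),\ w\in W.\tag{3.3}$$
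By (3.2), the domain (2.2) consists of the $u\in D(A_{\max})$ satisfying the boundary condition
$$\gamma u\in D(L),\qquad\langle\chi u-P^0_{\gamma,\chi}\gamma u,\psi\rangle=\langle L\gamma u,\psi\rangle\quad\text{for all }\psi\in Y.$$
Clearly $X\subset Y$ if and only if $V\subset W$. In that case $L$ is called lower bounded when $\operatorname{Re}\langle L\varphi,\varphi\rangle\ge-C\|\varphi\|_{\mathcal H}^2$ on $D(L)$. By (3.3), this is equivalent to lower boundedness of $T$.

Finally, let $z\in Z$ and write $E^\mu z=z+v_0$ as in the proof of Lemma 2.1. This function lies in $Z_\mu$ and has the same Dirichlet data as $z$. Hence $(P^0_{\gamma,\chi}-P^\mu_{\gamma,\chi})\gamma z=-\chi v_0\in\mathcal H^*$. Since $Av_0=\mu E^\mu z$, formula (3.2) gives
$$\langle(P^0_{\gamma,\chi}-P^\mu_{\gamma,\chi})\gamma z,\gamma z\rangle=-(Av_0,z)=(G^\mu z,z).\tag{3.4}$$
This identity also appears in [BGW09] and [G12].

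## 4. The lower boundedness theorem

We first show that null solutions cannot concentrate at infinity.

**Lemma 4.1.** *Let $\eta\in C^\infty(\overline\Omega)$ equal $1$ near $\Sigma$ and have support in a ball $B$. Then for all $z\in Z$,*
$$\|z\|^2=\big(A(\eta A_\gamma^{-1}z),z\big).\tag{4.1}$$
*Consequently, with $C$ independent of $z$,*
$$\|z\|\le C\|z\|_{L_2(\Omega\cap B)}.\tag{4.2}$$

*Proof.* Let $w=A_\gamma^{-1}z$. The function $(1-\eta)w$ is in $H^{2m}(\Omega)$ and vanishes near $\Sigma$, so it belongs to $H^{2m}_0(\Omega)=D(A_{\min})$. Hence $A((1-\eta)w)\perp z$, and $\|z\|^2=(Aw,z)=(A(\eta w),z)$. The function $A(\eta w)$ is supported in $B$, and its norm is at most $C\|z\|$ by (3.1). The Cauchy–Schwarz inequality now gives (4.2). ∎

**Theorem 4.2.** *In the setting of Section 3, $m(G^\mu)\to\infty$ for $\mu\to-\infty$. Equivalently,*
$$\langle(P^0_{\gamma,\chi}-P^\mu_{\gamma,\chi})\varphi,\varphi\rangle\ge C(\mu)\|\varphi\|^2_{\mathcal H},\qquad\varphi\in\mathcal H,\tag{4.3}$$
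*for a function $C(\mu)$ that tends to $\infty$ for $\mu\to-\infty$.*

*For every closed realization $\widetilde A$, the following statements are equivalent:*

(i) *$\widetilde A$ is lower bounded.*

(ii) *$V\subset W$ and $T$ is lower bounded.*

(iii) *$X\subset Y$ and $L$ is lower bounded.*

*Proof.* We argue by contradiction, as in the usual proof of Ehrling's lemma. Suppose that $m(G^\mu)$ does not tend to $\infty$. By Lemma 2.1 there are $\mu_k\to-\infty$, unit vectors $z_k\in Z$ and functions $v_k\in H^m_0(\Omega)$ with
$$q(v_k)+|\mu_k|\,\|v_k+z_k\|^2\le C.$$
Then $v_k+z_k\to0$ in $L_2(\Omega)$. After passing to a subsequence, $v_k$ converges weakly in $H^m_0(\Omega)$ to some $v$. It follows that $z_k\to-v$ weakly in $L_2(\Omega)$. The closed subspace $Z$ is weakly closed, so $v\in Z\cap H_0^m(\Omega)$, and $v=0$ by (2.1).

By Rellich's theorem, $v_k\to0$ in the norm of $L_2(\Omega\cap B)$, where $B$ is a ball as in Lemma 4.1. The same then holds for $z_k=(v_k+z_k)-v_k$. This contradicts (4.2).

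Thus $m(G^\mu)\to\infty$. By (3.4), the best constant in (4.3) is $C(\mu)=m(G^\mu)$.

Proposition 2.2, 1° shows that (i) implies (ii). If (ii) holds, choose $\mu$ with $m(G^\mu)\ge-m(T)$. Then $m(\widetilde A)\ge\mu$ by Proposition 2.2, 2°, so (i) holds. Statements (ii) and (iii) are equivalent by (3.3). ∎

Taking $V=W=Z$ and $T=aI$, we obtain:

**Corollary 4.3.** *The Krein-like extension $A_a$ is lower bounded for every $a\in\mathbb R$.*

This completes the proof of the main theorem of [G12]. To find the rate of growth of $m(G^\mu)$, we let the cutoff in (4.1) shrink towards the boundary.

Put $\rho(x)=\operatorname{dist}(x,\Sigma)$ and $\Omega_\delta=\{x\in\Omega\mid\rho(x)<\delta\}$. Fix $\delta_0\in(0,1]$ so small that normal coordinates identify $\overline{\Omega_{\delta_0}}$ smoothly with $\Sigma\times[0,\delta_0]$. Take $\theta\in C^\infty(\mathbb R)$ with $\theta(s)=1$ for $s\le\frac13$ and $\theta(s)=0$ for $s\ge\frac23$. For $0<\delta\le\delta_0$, let $\eta_\delta=\theta(\rho/\delta)$. We need a boundary layer estimate of a familiar kind, in which $H^0_0(\Omega)$ means $L_2(\Omega)$.

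**Lemma 4.4.** *Let $l$ and $k$ be integers with $0\le l\le m$ and $0\le k\le2m$. Then for $w\in H^{2m}(\Omega)\cap H^l_0(\Omega)$ and $0<\delta\le\delta_0$,*
$$\|\eta_\delta w\|_k\le C\delta^{l-k+1/2}\|w\|_{2m}.$$

*Proof.* Integration along the normals gives, for $g\in H^1(\Omega)$,
$$\|g\|_{L_2(\Omega_\delta)}\le C\delta^{1/2}\|\gamma_0g\|_{L_2(\Sigma)}+C\delta\|\nabla g\|_{L_2(\Omega_\delta)}.\tag{4.4}$$
We claim that
$$\|D^\alpha w\|_{L_2(\Omega_\delta)}\le C\delta^{l-|\alpha|+1/2}\|w\|_{2m},\qquad|\alpha|\le2m.$$
For $|\alpha|>l$ this is immediate, since the exponent is negative. For $|\alpha|=l$ it follows from (4.4) and the trace theorem, since $l+1\le2m$. For $|\alpha|<l$ we have $\gamma_0D^\alpha w=0$, and the claim follows from (4.4) by descending induction. Leibniz' rule and the bounds $|D^\beta\eta_\delta|\le C\delta^{-|\beta|}$ complete the proof. ∎

**Theorem 4.5.** *For $\mu\le-\delta_0^{-2m}$,*
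$$c|\mu|^{1/2m}\le m(G^\mu)\le C|\mu|^{1/2m}.$$
*Moreover, if $V\subset W$ and $m(T)\ge-t$ with $t\ge0$, then $m(\widetilde A)\ge-C(1+t)^{2m}$. The constants depend only on $A$ and $\Omega$.*

*Proof.* Put $\delta=|\mu|^{-1/2m}$. Let $z\in Z$ be a unit vector, let $v\in H^m_0(\Omega)$, and put $w_\delta=\eta_\delta A_\gamma^{-1}z\in D(A_\gamma)$. By (4.1), and by Lemma 4.4 with $l=m$,
$$1=(Aw_\delta,v+z)-q(w_\delta,v)\le C\delta^{1/2}\big(\delta^{-m}\|v+z\|+q(v)^{1/2}\big).$$
Squaring, we get $q(v)+|\mu|\|v+z\|^2\ge c\delta^{-1}$. Thus $m(G^\mu)\ge c\delta^{-1}$, by Lemma 2.1.

For the upper bound, note that $g=\eta_{\delta_0}\rho^{m-1}$ lies in $H^{2m}(\Omega)\cap H_0^{m-1}(\Omega)$ but not in $H^m_0(\Omega)$. Hence $z=g-A_\gamma^{-1}Ag$ is a fixed nonzero element of $Z\cap H^{2m}(\Omega)\cap H_0^{m-1}(\Omega)$. Take $v=\eta_\delta z-z\in H^m_0(\Omega)$ in (2.3). Lemma 4.4 with $l=m-1$ gives
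$$(G^\mu z,z)\le C\|\eta_\delta z-z\|_m^2+\delta^{-2m}\|\eta_\delta z\|^2\le C\delta^{-1}.$$

The last assertion follows from the lower bound and Proposition 2.2, 2°, on taking $\mu=-C(1+t)^{2m}$ with $C$ sufficiently large. ∎

## 5. Eigenvalues of Krein-like extensions on bounded domains

Now let $\Omega$ be bounded. By (2.2),
$$D(A_a)=\{v+z\mid v\in D(A_\gamma),\ z\in Z,\ \operatorname{pr}_ZAv=az\}.\tag{5.1}$$
For a selfadjoint operator $S$, let $N(J;S)$ be the dimension of its spectral subspace for the interval $J$. Put $N_\gamma(t)=N((-\infty,t];A_\gamma)$. As in [G12], we start from the Weyl formula for the Dirichlet problem (see [SV97]):
$$N_\gamma(t)=c_At^{n/2m}+O(t^{(n-1)/2m}),\qquad c_A=(2\pi)^{-n}\int_{x\in\Omega,\ a^0(x,\xi)<1}dx\,d\xi.\tag{5.2}$$

We also use three standard facts; see [LM68] for the first two and [SV97] for the eigenvalue bound in the third.

(a) For $k\in\mathbb N$ and $w\in D(A_\gamma^k)$, we have $\|w\|_{2mk}\le C_k\|A_\gamma^kw\|$.

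(b) For integers $k>j$, the map $\gamma_j\colon H^k(\Omega)\to H^{k-j-1/2}(\Sigma)$ is bounded. The map $(\gamma_0,\dots,\gamma_{2m-1})$ from $H^{2m}(\Omega)$ to $\prod_{j<2m}H^{2m-j-1/2}(\Sigma)$ has kernel $H^{2m}_0(\Omega)$ and a bounded linear right inverse.

(c) With $\Lambda=(1-\Delta_\Sigma)^{1/2}$, the space $H^s(\Sigma)$ is normed by $\|\Lambda^s\varphi\|_{L_2(\Sigma)}$. The operator $\Lambda$ has $O(K^{n-1})$ eigenvalues in $[0,K]$.

The upper estimate comes from Krein's resolvent formula, written as an identity for quadratic forms.

**Proposition 5.1.** *For $r>a$ there is a constant $\kappa$ such that $N([r,t];A_a)\le N_\gamma(t)+\kappa$ for all $t\ge r$.*

*Proof.* Choose $s\in(a,r)$ outside the spectrum of $A_\gamma$. Put
$$R=(A_\gamma-s)^{-1},\qquad E=I+sR=A_\gamma R,\qquad M=(s-a)I+s^2\operatorname{pr}_ZR|_Z.$$
Since $R$ is compact and $s>a$, the negative spectral subspace $Z_-$ of the selfadjoint operator $M$ in $Z$ has finite dimension $\kappa$.

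Let $u=v+z$ be as in (5.1), and put $f=(A-s)u$. Then $v=R(f+sz)$, so $u=Rf+Ez$ and $Av=E(f+sz)$. The condition in (5.1) becomes $\operatorname{pr}_ZEf=-Mz$. Therefore
$$(u,f)=(Rf,f)-(Mz,z).\tag{5.3}$$

Suppose that $N([r,t];A_a)>N_\gamma(t)+\kappa$. Then the spectral subspace of $A_a$ for $[r,t]$ contains a vector $u\ne0$ such that $z\perp Z_-$ and $f$ is orthogonal to all eigenfunctions of $A_\gamma$ with eigenvalue at most $t$. Here $f\ne0$, because $s<r$. The spectral theorem and (5.3) give
$$\frac{\|f\|^2}{t-s}\le(u,f)\le(Rf,f)<\frac{\|f\|^2}{t-s},$$
a contradiction. ∎

For the lower estimate we use trial functions in $D(A_{\min})$, so the boundary condition plays no role.

**Proposition 5.2.** *Let $\widetilde A$ be any selfadjoint realization, and let $r\in\mathbb R$ and $\varepsilon>0$. Then for large $t$,*
$$N([r,t];\widetilde A)\ge N_\gamma(t-1)-Ct^{(n-1+\varepsilon)/2m}.$$

*Proof.* Put $\sigma=\varepsilon/n$ and $K=t^{(1+\sigma)/2m}$, and fix an integer $k\ge3/\sigma$. Consider the spectral subspace of $A_\gamma$ for $[r+1,t-1]$. Let $U$ consist of those $w$ in it whose traces $\gamma_0w,\dots,\gamma_{2m-1}w$ are orthogonal to all eigenfunctions of $\Lambda$ with eigenvalue at most $K$. By (c),
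$$\dim U\ge N_\gamma(t-1)-Ct^{(n-1+\varepsilon)/2m}.$$

For $w\in U$, fact (b) provides $w_1\in H^{2m}(\Omega)$, depending linearly on $w$, such that $w_0=w-w_1\in H^{2m}_0(\Omega)$ and
$$\begin{aligned}
\|w_1\|_{2m}&\le C\sum_{j<2m}\|\gamma_jw\|_{H^{2m-j-1/2}(\Sigma)}
\le CK^{-2mk}\sum_{j<2m}\|\gamma_jw\|_{H^{2m(k+1)-j-1/2}(\Sigma)}\\
&\le CK^{-2mk}t^{k+1}\|w\|\le Ct^{-2}\|w\|.
\end{aligned}$$
The second inequality uses the orthogonality conditions, and the third uses (a) and (b).

Let $b=(t+r)/2$ and $d=(t-r)/2$. We have $\|(A-b)w\|\le(d-1)\|w\|$, so for large $t$,
$$\|(A-b)w_0\|\le(d-1+Ct^{-1})\|w\|\le d(1-Ct^{-2})\|w\|\le d\|w_0\|.$$
Also, $w\mapsto w_0$ maps $U$ injectively into $D(\widetilde A)$ for large $t$.

On the other hand, a nonzero $u\in D(\widetilde A)$ orthogonal to the spectral subspace of $\widetilde A$ for $[r,t]$ satisfies $\|(A-b)u\|>d\|u\|$. The spectral projection for $[r,t]$ is therefore injective on the space of the functions $w_0$. Hence $N([r,t];\widetilde A)\ge\dim U$. ∎

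Together these estimates give Theorems 5.16 and 5.17 of [G12].

**Theorem 5.3.** *Let $a\in\mathbb R$ and $r>a$. The spectrum of $A_a$ in $[r,\infty)$ is discrete, and for every $\varepsilon>0$,*
$$N([r,t];A_a)=c_At^{n/2m}+O(t^{(n-1+\varepsilon)/2m})\quad\text{for }t\to\infty.$$
*For $a=0$, the same formula holds with $(0,t]$ in place of $[r,t]$.*

*Proof.* Discreteness follows from Proposition 5.1. The formula follows from Propositions 5.1 and 5.2 and from (5.2).

For the last statement it suffices to show that $A_0$ has no eigenvalue in $(0,m(A_\gamma))$. Suppose that $A_0u=\lambda u$, with $\lambda>0$ and $u=v+z\ne0$. Then $u\perp Z$ by (5.1), so $\|v\|\ge\|u\|$. Hence
$$\lambda\|u\|^2=(Av,v+z)=q(v)\ge m(A_\gamma)\|u\|^2.\qquad∎$$

## References

[BLLR17] J. Behrndt, M. Langer, V. Lotoreichik and J. Rohleder, *Quasi boundary triples and semi-bounded self-adjoint extensions*, Proc. Roy. Soc. Edinburgh Sect. A **147** (2017), 895–916; arXiv:1504.03885.

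[B56] M. S. Birman, *On the theory of self-adjoint extensions of positive definite operators*, Mat. Sb. **38(80)** (1956), 431–450.

[BGW09] B. M. Brown, G. Grubb and I. G. Wood, *M-functions for closed extensions of adjoint pairs of operators with applications to elliptic boundary problems*, Math. Nachr. **282** (2009), 314–347.

[DM91] V. A. Derkach and M. M. Malamud, *Generalized resolvents and the boundary value problems for Hermitian operators with gaps*, J. Funct. Anal. **95** (1991), 1–95.

[GM76] M. L. Gorbachuk and V. A. Mikhailets, *Semibounded selfadjoint extensions of symmetric operators*, Soviet Math. Dokl. **17** (1976), 185–186.

[G68] G. Grubb, *A characterization of the non-local boundary value problems associated with an elliptic operator*, Ann. Scuola Norm. Sup. Pisa **22** (1968), 425–513.

[G70] G. Grubb, *Les problèmes aux limites généraux d'un opérateur elliptique, provenant de la théorie variationnelle*, Bull. Sci. Math. **94** (1970), 113–157.

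[G74] G. Grubb, *Properties of normal boundary problems for elliptic even-order systems*, Ann. Scuola Norm. Sup. Pisa (4) **1** (1974), 1–61.

[G83] G. Grubb, *Spectral asymptotics for the "soft" selfadjoint extension of a symmetric elliptic differential operator*, J. Operator Theory **10** (1983), 9–20.

[G09] G. Grubb, *Distributions and Operators*, Graduate Texts in Mathematics 252, Springer, New York, 2009.

[G11] G. Grubb, *Perturbation of essential spectra of exterior elliptic problems*, Appl. Anal. **90** (2011), 103–123.

[G12] G. Grubb, *Krein-like extensions and the lower boundedness problem for elliptic operators*, J. Differential Equations **252** (2012), 852–885; arXiv:1002.4549.

[K47] M. G. Krein, *The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications. I*, Mat. Sb. **20** (1947), 431–495.

[LM68] J.-L. Lions and E. Magenes, *Problèmes aux limites non homogènes et applications*, vol. 1, Dunod, Paris, 1968.

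[M23] M. M. Malamud, *To Birman–Krein–Vishik theory*, Dokl. RAN. Math. Inf. Proc. Upr. **509** (2023), 54–59.

[M94] V. A. Mikhailets, *Distribution of the eigenvalues of finite multiplicity of Neumann extensions of an elliptic operator*, Differential Equations **30** (1994), 167–168.

[SV97] Yu. Safarov and D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators*, Transl. Math. Monographs 155, Amer. Math. Soc., Providence, RI, 1997.

[V52] M. I. Vishik, *On general boundary value problems for elliptic differential operators*, Trudy Moskov. Mat. Obshch. **1** (1952), 187–246.
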